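\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{aliascnt}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\IKfour}{\mathsf{IK4}}
\newcommand{\ISfour}{\mathsf{IS4}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Th}{\mathcal T}
\newcommand{\NT}{\mathsf N_{\Th}}
\newcommand{\Sys}{\mathcal S}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\Rig}{\operatorname{Rig}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\newaliascnt{proposition}{theorem}
\newtheorem{proposition}[proposition]{Proposition}
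\aliascntresetthe{proposition}
\newaliascnt{corollary}{theorem}
\newtheorem{corollary}[corollary]{Corollary}
\aliascntresetthe{corollary}
\theoremstyle{definition}
\newaliascnt{definition}{theorem}
\newtheorem{definition}[definition]{Definition}
\aliascntresetthe{definition}

\title{A Decision Procedure for All Horn Extensions of $\IK$,\\
and a Non-Elementary Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Simpson's intuitionistic modal logic $\IK_{\Th}$ is decidable
for every finite set $\Th$ of universal Horn conditions on the accessibility
relation, with or without seriality. One algorithm works for all $\Th$. This
extends the recent decidability theorems for $\IKfour$ and $\ISfour$ to the
whole intuitionistic modal cube and to every finite set of
Horn--Scott--Lemmon axioms. A Horn theory either relates only nodes on the
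same or neighbouring levels of a tree, and then proofs can be confined to
bounded depth, or it adds shortcuts along branches with a fixed period. In
the second case Kruskal's theorem makes both the Horn closure and provability
effectively definable in monadic second-order logic.

We also show that every logic between $\IK$ and $\ISfour$ is \Tower-hard.
Thus $\IKfour$ and $\ISfour$ have no elementary decision procedure, and
$\IK$ is \Tower-complete, which confirms the conjecture that it is not
elementary. The decidability theorem fails for two relations, already when
one of them is a transitive relation containing the other. It also fails for
global consequence in $\IK$.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 03B45; Secondary 03B25, 03B20, 03D15.

\smallskip
\noindent\textbf{Keywords.}
Intuitionistic modal logic, decidability, Horn clauses, nested sequents,
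Kruskal's theorem, non-elementary complexity.

\section{Introduction}

The logic $\IK$ of Fischer Servi~\cite{FischerServi1984} arises when the
usual relational clauses for $\Box$ and $\Diamond$ are read
intuitionistically. Simpson~\cite{Simpson1994} used this reading to attach a
logic $\IK_{\Th}$ to each geometric theory $\Th$ of the accessibility
relation. His main examples are given by seriality and by the Horn clauses
\begin{equation}\label{eq:hsl}
 xR^{n}y\wedge xR^{k}z\to yRz \qquad(n,k\geq0),
\end{equation}
which correspond to the Horn--Scott--Lemmon axioms
\[
 \varphi(n,k)=(\Diamond^{n}\Box A\to\Box^{k}A)\wedge
              (\Diamond^{k}A\to\Box^{n}\Diamond A).
\]
Reflexivity, symmetry, transitivity and Euclideanness are all of this form.
We ask which Horn theories give decidable logics, and how hard those logics
are.

Simpson decided several logics of the modal cube, but not $\IKfour$ or
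$\ISfour$. Piazza~\cite{Piazza2026} recently proved $\IKfour$ decidable by
ordering nested sequents under homeomorphic embedding and computing a finite
basis for the provable ones. Girlando, Kuznets, Marin and
Stra{\ss}burger~\cite{GKMS2026}, correcting an earlier algorithm, obtained
decidability and the finite model property for $\ISfour$ and $\IKfour$.
Fern\'andez-Duque~\cite{FernandezDuque2026} gave a model-theoretic proof of
the finite model property for $\IKfour$. All these results concern transitive
relations. Sato's survey~\cite{Sato2026} lists $\mathsf{IK5}$,
$\mathsf{IK45}$ and $\mathsf{IKD45}$ among the open cases in the cube, and we
know of no earlier decision procedure for the axioms $\varphi(0,k)$ with
$k\geq3$. Less is known about complexity. Piazza's procedure comes with no a
priori bound, and Gao and Olivetti~\cite{GaoOlivetti2026} record as an open
conjecture that $\IK$ is not elementary.

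In classical modal logic there is a general answer. Michaliszyn, Otop and
Kiero\'nski~\cite{MOK2015}, settling a conjecture of Hemaspaandra and
Schnoor~\cite{HemaspaandraSchnoor2008}, showed that satisfiability over any
class of frames defined by a universal Horn sentence is in \textsc{PSpace},
and that global satisfiability is in \textsc{ExpTime}. Their theorem does not
apply here, since an intuitionistic model is a whole growing family of such
frames.

Our main result, \cref{thm:main}, is that $\IK_{\Th}$ is decidable for every
finite Horn theory $\Th$, with or without seriality, and uniformly in $\Th$.
Two further results show that the analogy with the classical case ends there.
By \cref{thm:tower}, every logic between $\IK$ and $\ISfour$ is \Tower-hard,
and $\IK$ is \Tower-complete. By \cref{thm:undecidable}, global consequence
in $\IK$ is undecidable, and so is a bimodal Horn logic whose classical
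counterpart is decidable.

From Piazza we take the plan of stratifying provable sequents by proof height
and using Kruskal's theorem to show that the strata stabilise. Kruskal's
theorem had earlier been applied to modal logics with expanding domains by
Gabelaia, Kurucz, Wolter and Zakharyaschev~\cite{GKWZ2006}. Piazza's argument
uses transitivity both to stretch an edge into a path and to contract a path
when computing predecessors. Neither step is available for an arbitrary Horn
theory. To replace the first, we examine the closure of an infinite path, as
is done classically in~\cite{MOK2015}. Either the depth of sequents can be
bounded, or edges far from the root and the leaves can be stretched by
multiples of a fixed period. To replace the second, we represent sets of
sequents by monadic second-order formulae. Combining regular sets with a
well-quasi-order is a known method in
verification~\cite{BertrandSchnoebelen2013}. Here it requires the Horn
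closure itself to be definable, and we obtain this from another application
of Kruskal's theorem.

The lower bounds come from iterated substitution in intuitionistic
propositional logic. We show that a block of Pitts's propositional
quantifiers~\cite{Pitts1992} turns $N$ iterations into $2^N$, and that $\Box$
can do the work of such a quantifier in positive position.

\section{Horn theories and their calculi}

Formulae are built from variables and $\bot$ by
$\wedge,\vee,\to,\Box,\Diamond$. A \emph{frame} is a non-empty set with a
binary relation. A \emph{Horn clause} is the universal closure of an
implication whose body is a possibly empty conjunction of atoms $xRy$ and
whose head is such an atom or $\bot$. Equality is not allowed. The clause is
\emph{definite} if its head is an atom. A \emph{theory} $\Th$ is a finite set
of Horn clauses, possibly together with seriality, $\forall x\exists y\,xRy$.
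We assume that with each clause $\beta\to\bot$ the theory also contains
$\beta\to xRy$, for two new variables $x,y$. Adding these clauses does not
change its frames.

A \emph{$\Th$-model} consists of a preorder $(W,\leq)$ and, for each
$w\in W$, a frame $(D_w,R_w)$ satisfying $\Th$ and sets
$V_w(p)\subseteq D_w$. The sets $D_w$, $R_w$ and $V_w(p)$ increase with $w$.
For $d\in D_w$ put $w,d\Vdash p$ iff $d\in V_w(p)$, evaluate
$\bot,\wedge,\vee$ pointwise, and let
\begin{align*}
 w,d\Vdash A\to B
  &\iff \forall w'\geq w\ (w',d\Vdash A\Rightarrow w',d\Vdash B),\\
 w,d\Vdash\Diamond A
  &\iff \exists d'\ (dR_wd'\ \&\ w,d'\Vdash A),\\
 w,d\Vdash\Box A
  &\iff \forall w'\geq w\ \forall d'\ (dR_{w'}d'\Rightarrow w',d'\Vdash A).
\end{align*}
Truth persists along $\leq$. The logic $\IK_{\Th}$ is the set of formulae
true everywhere in all $\Th$-models.

Simpson proved that if $\Th$ consists of clauses~\eqref{eq:hsl} and possibly
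seriality, then $\IK_{\Th}$ is axiomatised over $\IK$ by the corresponding
schemes $\varphi(n,k)$ and, in the serial case, $\Diamond\top$
\cite[Chapters~5 and~6]{Simpson1994}. In particular, the empty theory,
transitivity, and the theory of preorders give $\IK$, $\IKfour$ and
$\ISfour$. We use this result only to identify the named logics.

\subsection{The closure of a tree}

Trees are rooted and countable, with edges directed away from the root. Every
node $u$ has a finite depth $|u|$. The \emph{closure} $R_T$ of a tree $T$ is
the least relation on $T$ that contains the edges and satisfies the definite
clauses of $\Th$. We call $T$ \emph{inconsistent} if $R_T$ violates a clause
with head $\bot$. Membership of a pair in $R_T$, and inconsistency, are always
witnessed by a finite subtree containing the root.

\begin{lemma}\label{lem:maps}
Let $(D,R)$ satisfy the definite clauses of $\Th$, and let $f:T\to D$ send
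edges into $R$. Then $f$ sends $R_T$ into $R$. If $T$ is inconsistent, then
$(D,R)$ violates a clause with head $\bot$.
\end{lemma}

\begin{proof}
The preimage of $R$ contains the edges and satisfies the definite clauses, so
it contains $R_T$. Hence $f$ also preserves the truth of clause bodies.
\end{proof}

\subsection{The nested calculus}

We use a multiple-output calculus in the style of Kuznets and
Stra{\ss}burger~\cite{KuznetsStrassburger2019}. As in the calculi of
Simpson~\cite[Chapter~7]{Simpson1994} and Lyon~\cite{Lyon2021}, the Horn
clauses act through side conditions and leave the tree unchanged.

A \emph{sequent} $S$ is a tree $T$ with a set $S(u)$ of inputs $A^\bullet$
and outputs $A^\circ$ at each node. It is \emph{initial} if some node carries
$\bot^\bullet$, if some node carries both $p^\bullet$ and $p^\circ$, or if
$T$ is inconsistent. The rules of $\NT$ are listed in \cref{fig:rules}. Each
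premise is the conclusion with the indicated additions, so principal formulae
are kept. The two \emph{erasing} rules are the exception: they first delete
all outputs at all nodes. Proofs are finite and consist of finite sequents.
An initial sequent has a proof of height $0$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
Principal formula at $u$ & Premises, separated by $\mid$\\
\hline
$(A\wedge B)^\bullet$ & add $A^\bullet,B^\bullet$ at $u$\\
$(A\wedge B)^\circ$ & add $A^\circ$ at $u$ \ $\mid$ \ add $B^\circ$ at $u$\\
$(A\vee B)^\bullet$ & add $A^\bullet$ at $u$ \ $\mid$ \ add $B^\bullet$ at $u$\\
$(A\vee B)^\circ$ & add $A^\circ,B^\circ$ at $u$\\
$(A\to B)^\bullet$ & add $A^\circ$ at $u$ \ $\mid$ \ add $B^\bullet$ at $u$\\
$(\Box A)^\bullet$ & add $A^\bullet$ at a chosen $v$ with $uR_Tv$\\
$(\Diamond A)^\circ$ & add $A^\circ$ at a chosen $v$ with $uR_Tv$\\
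$(\Diamond A)^\bullet$ & add a new child of $u$ carrying $A^\bullet$\\
none (only if $\Th$ contains seriality) & add a new empty child of $u$\\
\hline
$(A\to B)^\circ$ & erase; add $A^\bullet,B^\circ$ at $u$\\
$(\Box A)^\circ$ & erase; add a new child of $u$ carrying $A^\circ$\\
\hline
\end{tabular}
\caption{The rules of $\NT$, read upwards.}
\label{fig:rules}
\end{figure}

For sequents $S,S'$ on trees $T,T'$, write $S\preceq S'$ if some map
$f:T\to T'$ sends edges into $R_{T'}$ and satisfies $S(u)\subseteq S'(f(u))$
for all $u$. The map need not be injective.

\begin{lemma}[Weakening]\label{lem:weakening}
If $S\preceq S'$ are finite and $S$ has a proof of height at most $h$, then
so has $S'$.
\end{lemma}

\begin{proof}
Let $f$ witness $S\preceq S'$, and argue by induction on $h$. If $S$ is
initial, so is $S'$, by \cref{lem:maps}. Otherwise the last rule acts at $u$,
and possibly at $v$ with $uR_Tv$. Apply the same rule to $S'$ at $f(u)$ and
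$f(v)$; \cref{lem:maps} gives the side condition. If a new child is created,
extend $f$ by sending it to the new child of $f(u)$. Adding a leaf can only
enlarge the closure of $T'$, and erasing outputs on both sides preserves
inclusion of labels. So each premise for $S$ is $\preceq$ the corresponding
premise for $S'$, and the induction hypothesis applies.
\end{proof}

\subsection{Soundness and completeness}

\begin{theorem}\label{thm:complete}
A formula $A_0$ belongs to $\IK_{\Th}$ iff the one-node sequent $A_0^\circ$
is provable in $\NT$.
\end{theorem}

\begin{proof}
A \emph{refutation} of $S$ is a world $w$ of a $\Th$-model with a map
$I:T\to D_w$ that sends edges into $R_w$ and makes all inputs true and all
outputs false. By \cref{lem:maps}, $I$ sends $R_T$ into $R_w$, and initial
sequents have no refutation. For a non-erasing rule, a refutation of the
conclusion refutes some premise at the same world, once any new child has
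been sent to a suitable successor of $I(u)$. For an erasing rule, pass to a
world $w'\geq w$ witnessing the failure of the principal formula; inputs and
edges persist. This proves soundness.

For completeness, consider countable sequents with nodes from a fixed
uncountable set. A subsequent is obtained by taking a subtree containing the
root, and subsets of the labels. Call $S$ \emph{open} if no finite subsequent
of $S$ is provable.

If a rule is applied to an open $S$, some premise is open. Otherwise each
premise has a provable finite subsequent $Q_i$. Choose a finite subsequent
$S_0$ of $S$ containing the active nodes, the principal formula, a subtree
witnessing the side condition, and all nodes and formula occurrences of $S$
that belong to some $Q_i$. The same rule applies to $S_0$, with premises
containing the $Q_i$. By \cref{lem:weakening}, $S_0$ is provable, a
contradiction.

The union of an increasing sequence of open sequents is open, and a rule
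instance applicable to the union is applicable from some stage onwards. By
treating the non-erasing instances in a fair order, we can therefore extend
any open sequent to an open \emph{saturated} one. This means that, for each
non-erasing instance, the additions of some premise are already present, at
an existing child if the rule asks for a new one.

Let $W$ be the set of open saturated sequents. Put $S\leq S'$ if $S$ without
its outputs is a subsequent of $S'$. Give $S$ the frame $(T,R_T)$, and make
$p$ true at the nodes carrying $p^\bullet$. Openness makes $T$ consistent,
and saturation gives seriality when required. So this is a $\Th$-model.

By induction on $A$, we have $S,u\Vdash A$ if $A^\bullet\in S(u)$, and
$S,u\nVdash A$ if $A^\circ\in S(u)$. Variables and $\bot$ use openness.
Conjunctions, disjunctions and diamonds use saturation of $S$. Input
implications and boxes use saturation of every $S'\geq S$. For an output
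implication or box, the premise of the erasing rule is open, and an open
saturated extension of it is the required later world. If $A_0^\circ$ is
unprovable, it is open, and so $A_0$ fails in this model.
\end{proof}

\section{Short and long theories}

Provability need not survive the subdivision of an edge.

\medskip
\noindent\emph{Example.}
Let $\Th$ consist of $xR^3y\to xRy$. A path with one edge, carrying
$(\Box p)^\bullet$ at the root and $p^\circ$ at the leaf, is provable. The
path with two edges and the same end labels is not: it satisfies $\Th$ as it
stands, and $p$ can be made true at the middle node only. With three edges
the sequent is provable again.

\subsection{The dichotomy}

Let $\omega$ denote the ray $0\to1\to2\to\cdots$, and let $P_\ell$ be its
initial segment on $\{0,\ldots,\ell\}$.

\begin{definition}
A relation on a tree is \emph{local} if the depths of related nodes differ by
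at most $1$. The theory $\Th$ is \emph{short} if $R_\omega$ is local, and
\emph{long} otherwise.
\end{definition}

For a finite tree $T$, let $\widehat T$ be $T$ with a ray attached to every
leaf if $\Th$ contains seriality, and let $\widehat T=T$ otherwise.

\begin{lemma}[Short theories]\label{lem:short}
It is decidable whether $\Th$ is short. If it is, then every tree is
consistent and has a local closure, and for finite $T$ the restriction of
$R_{\widehat T}$ to $T$ is computable in elementary time.
\end{lemma}

\begin{proof}
By our convention on clauses with head $\bot$, the closure of an inconsistent
tree is the full relation. So if $\Th$ is short, $\omega$ is consistent.
\Cref{lem:maps}, applied to the depth map $T\to\omega$, then shows that $T$
is consistent and $R_T$ is local.

Now consider a finite tree with a ray attached to each leaf. Its levels have
bounded size. After numbering the nodes within each level, we can code a
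local relation by an infinite word over a finite alphabet, whose $n$th letter
lists the related pairs whose smaller depth is $n$. Being such a code,
containing the edges, satisfying a given Horn clause, and omitting a given
pair are first-order conditions on the word, with a bounded number of
quantifier alternations. Their joint satisfiability is decidable in
elementary time by B\"uchi's construction~\cite{Buchi1962}.

The theory is short iff some local relation on $\omega$ contains the edges
and satisfies the definite clauses. For a short theory,
$(u,v)\notin R_{\widehat T}$ iff some local relation on $\widehat T$ contains
the edges, satisfies the definite clauses, and omits $(u,v)$. Both are tests
of the kind just described, except when $\widehat T=T$, in which case the
closure is computed directly.
\end{proof}

Given $\ell,\delta\geq1$, call a node \emph{high} if it has a descendant at
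distance $\ell$. A \emph{shortcut} is a pair $(u,v)$ such that
$|u|\geq\ell$ and $v$ is a high descendant of $u$ at distance $1+s\delta$ for
some $s\geq0$. Let $R^0_T$ consist of the edges and shortcuts of $T$.

\begin{lemma}[Long theories]\label{lem:long}
If $\Th$ is long, one can compute $\ell,\delta\geq1$ such that
$R^0_T\subseteq R_T$ for every tree $T$.
\end{lemma}

\begin{proof}
We first show that $R_\omega$ contains a pair $(i,j)$ with $j\geq i+2$. Since
$\Th$ is long, we need only consider the case in which it contains $(i,i-e)$
with $e\geq2$. This pair lies in $R_{P_n}$ for some $n$. Translations of the
ray preserve edges, so \cref{lem:maps} gives $(x,x-e)\in R_\omega$ for all
$x\geq i$. Hence the map
\[
 f(x)=i+e(n-x)
\]
sends the edges of $P_n$ into $R_\omega$. By \cref{lem:maps} again,
$R_\omega$ contains $(f(i),f(i-e))=(f(i),f(i)+e^2)$, as required.

A search through the finite paths therefore finds $\ell$ and
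$(i,j)\in R_{P_\ell}$ with $\delta:=j-i-1\geq1$. We prove by induction on $s$
that a shortcut $(u,v)$ of length $1+s\delta$ lies in $R_T$. For $s=0$ it is
an edge. For $s>0$, let $v'$ be the ancestor of $v$ at distance $\delta$. It
is high, so $uR_Tv'$ by the induction hypothesis. Thus $u,v',\ldots,v$ is an
$R_T$-walk of length $j-i$. Extend it backwards through $i$ ancestors of $u$
and forwards through $\ell-j$ descendants of $v$. The result is a map
$P_\ell\to T$ that sends edges into $R_T$ and $(i,j)$ to $(u,v)$. So $uR_Tv$
by \cref{lem:maps}.
\end{proof}

\subsection{Kruskal and shortcuts}

Let $\Lambda$ be a finite set of labels. The \emph{type} of a node in a
finite $\Lambda$-labelled tree is defined recursively as the pair consisting
of its label and the set of types of its children. If $u$ and $u'$ have the
same type, there is a map from the subtree at $u$ to the subtree at $u'$ that
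preserves root, edges and labels. Nodes whose subtrees have height at most
$h$ have at most $n_h$ types, where
\begin{equation}\label{eq:types}
 n_0=|\Lambda|,\qquad n_{h+1}=|\Lambda|\cdot2^{n_h}.
\end{equation}

We use the following consequence of Kruskal's theorem~\cite{Kruskal1960}. In
every infinite sequence of finite trees labelled in a finite set, some tree
can be mapped into a later one so that labels are preserved and proper
descendants go to proper descendants.

\begin{lemma}\label{lem:kruskal}
Fix $\ell,\delta\geq1$. For every infinite sequence $T_0,T_1,\ldots$ of
finite $\Lambda$-labelled trees, there are $i<j$ and a label-preserving map
$f:T_i\to T_j$ that sends $R^0_{T_i}$ into $R^0_{T_j}$.
\end{lemma}

\begin{proof}
The root and the high nodes of a tree form a subtree, which we call its
\emph{core}. Give each core node $u$ a new label consisting of its old label,
the number $\min(|u|,\ell+1)$, the residue of $|u|$ modulo $\delta$, and the
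set of types of its children outside the core. The subtrees at those children
have height less than $\ell$, so there are finitely many new labels.
Kruskal's theorem gives $i<j$ and a map $f$ between the cores. Using the last
component of the labels, extend $f$ to $T_i$ so that old labels are preserved
and every edge ending outside the core goes to an edge.

A core edge $(u,v)$ with $|u|<\ell$ also goes to an edge, since $f$ preserves
both depths. Every remaining pair $(u,v)$ in $R^0_{T_i}$ is a shortcut, and
both its nodes lie in the core. Then $|f(u)|\geq\ell$, the node $f(v)$ is a
proper descendant of $f(u)$, and their distance is congruent to $1$ modulo
$\delta$. Also $f(v)$ is high, being a core node other than the root. So
$(f(u),f(v))$ is a shortcut.
\end{proof}

\section{Definability and decidability}

Fix a formula $A_0$, and let $\Phi$ be its set of subformulae. In this
section sequents are finite and contain only formulae from $\Phi$. They are
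thus trees labelled in a finite set, and the class is closed under passing
from a conclusion to its premises.

\subsection{Long theories and stabilisation}

Let $\Th$ be long, with $\ell,\delta$ as in \cref{lem:long}. We use the
decidability of monadic second-order logic (MSO) over finite labelled
trees~\cite{Doner1970,ThatcherWright1968}. It holds for arbitrary finite
branching, by the usual coding into binary trees.

\begin{lemma}[The closure is definable]\label{lem:definable}
One can compute an MSO formula that defines $R_T$ in every finite tree $T$.
\end{lemma}

\begin{proof}
Let $R^{n+1}_T$ consist of $R^n_T$ and the heads of all instances of definite
clauses whose bodies hold in $R^n_T$. The relation $R^0_T$ contains the edges
and is contained in $R_T$, so $\bigcup_nR^n_T=R_T$. It is MSO-definable, and
each further step is first-order. Hence we can compute formulae $\rho_n(x,y)$
that define $R^n_T$ in all finite trees.

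Suppose that no $\rho_n$ is equivalent to $\rho_{n+1}$. For each $n$, choose
a finite tree $T_n$ and a pair
$(u_n,v_n)\in R^{n+1}_{T_n}\setminus R^n_{T_n}$. Label each node by whether it
equals $u_n$ and whether it equals $v_n$. \Cref{lem:kruskal} gives $i<j$ and
a map $T_i\to T_j$ that preserves $R^0$ and sends $(u_i,v_i)$ to $(u_j,v_j)$.
By induction it preserves every $R^n$. Therefore
$(u_j,v_j)\in R^{i+1}_{T_j}\subseteq R^j_{T_j}$, a contradiction.

So $\rho_n$ is equivalent to $\rho_{n+1}$ for some $n$, which can be found
because MSO is decidable. This $\rho_n$ defines $R_T$.
\end{proof}

Let $U_n$ be the set of sequents with a proof of height at most $n$.

\begin{proposition}[Stabilisation]\label{prop:long}
From a long theory $\Th$ and $\Phi$, one can compute a number $N$ such that
$U_N$ is the set of all provable sequents, and an MSO sentence defining that
set.
\end{proposition}

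\begin{proof}
\Cref{lem:definable} gives a sentence defining $U_0$. Suppose we have one for
$U_n$. A sequent belongs to $U_{n+1}$ iff it belongs to $U_n$ or some rule
applies to it with all premises in $U_n$. There are finitely many choices of
rule and principal formula. The nodes $u,v$ can be quantified, and the side
condition is definable by \cref{lem:definable}. A premise differs from the
conclusion only by changed labels at $u$ or $v$, a possible erasure of
outputs, and at most one new leaf. An MSO sentence about the premise can
therefore be rewritten as a formula about the conclusion with parameters
$u,v$: split each quantifier into two cases, according to whether the element
is, or the set contains, the new leaf, and then rewrite the atomic formulae.
This gives a sentence defining $U_{n+1}$.

Suppose there is $S_n\in U_{n+1}\setminus U_n$ for every $n$. By
\cref{lem:kruskal,lem:long}, $S_i\preceq S_j$ for some $i<j$. Then
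\cref{lem:weakening} gives $S_j\in U_{i+1}\subseteq U_j$, a contradiction.
Thus $U_N=U_{N+1}$ for some $N$, which can again be found by deciding MSO.
Each stage determines the next in the same way, so all later stages equal
$U_N$.
\end{proof}

\subsection{Short theories and bounded depth}

Put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \Tower{} consists of
the problems decidable in time $\tow(e(n))$ for some elementary function $e$.
Hardness is with respect to elementary many-one reductions, and no
\Tower-hard problem is elementary~\cite{Schmitz2016}.

\begin{proposition}\label{prop:short}
For short $\Th$, membership in $\IK_{\Th}$ is decidable uniformly in $\Th$.
For each fixed short $\Th$ it is in \Tower.
\end{proposition}

\begin{proof}
Let $m$ be the modal depth of $A_0$. Define a calculus $\NT^m$ by allowing
only sequents of depth at most $m$, and using $R_{\widehat T}$ in place of
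$R_T$ in side conditions. It is sound, because an edge-preserving map from
$T$ to a frame of $\Th$ extends to $\widehat T$.

Conversely, take an $\NT$-proof of $A_0^\circ$. By \cref{lem:short}, $uR_Tv$
implies $|v|\leq|u|+1$. It follows, by induction upwards through the proof,
that every formula at a node $u$ has modal depth at most $m-|u|$. Nodes
deeper than $m$ are therefore empty and arise only from the seriality rule.
Delete these nodes and the inferences that create them. If $T'$ is the
truncation of $T$, the identity on $T'$ extends to an edge-preserving map
$T\to\widehat{T'}$, so the side conditions survive by \cref{lem:maps}.
Initial sequents remain initial, since no tree is inconsistent. Thus
$A_0\in\IK_{\Th}$ iff $A_0^\circ$ is provable in $\NT^m$.

A map between finite trees that preserves root and edges also preserves
depth, and extends to an edge-preserving map between the trees with rays
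attached. The proof of \cref{lem:weakening} therefore applies to $\NT^m$ for
such maps. Consequently, provability within a given height depends only on
the type of the root. For each type of height at most $m$, take the
representative in which siblings always have different types. Repeatedly mark
a type if its representative is initial, or is the conclusion of an inference
whose premises have marked types. By induction on proof height, this marks
exactly the provable types. By~\eqref{eq:types} and \cref{lem:short}, for
fixed $\Th$ the running time is bounded by a tower of exponentials of height
linear in the length of $A_0$.
\end{proof}

\begin{theorem}[Decidability of Horn extensions]\label{thm:main}
There is an algorithm which, given a formula $A_0$ and a finite set $\Th$ of
Horn clauses, possibly together with seriality, decides whether
$A_0\in\IK_{\Th}$.
\end{theorem}

\begin{proof}
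Decide whether $\Th$ is short, using \cref{lem:short}. If it is, apply
\cref{prop:short}. Otherwise, evaluate the sentence from \cref{prop:long} on
the one-node sequent $A_0^\circ$. The answer is correct by
\cref{thm:complete}.
\end{proof}

\begin{corollary}
Every extension of $\IK$ by finitely many schemes $\varphi(n,k)$, with or
without $\Diamond\top$, is decidable. In particular, all logics of the
intuitionistic modal cube are decidable.
\end{corollary}

\section{Substitutions and lower bounds}

Write $\vdash$ for derivability in intuitionistic propositional logic $\IPC$.
Call a finite Kripke model for $\IPC$, based on a partial order, \emph{dense}
if every variable is true at every maximal point. Write $B\models C$ if
$B\to C$ holds in all dense models. By the finite model property, this means
that $C$ is derivable from $B$ and the formulae $\neg\neg p$, for all
variables $p$.

A $\bot$-free formula is true at the maximal points of a dense model. Hence
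$\models$ is preserved by substitution of $\bot$-free formulae. Moreover, for
$\bot$-free $C$, we have $\models C$ iff $\vdash C$: adding to a model a
greatest point at which all variables are true does not change the value of
$C$ at the old points.

\subsection{Coding many variables by few}

The following construction is a variant of the Jankov--de Jongh formulae.
Their use to reduce the number of variables is known; see
Rybakov~\cite{Rybakov2006}. We need a version in which all the codes are
generated by three fixed substitutions.

Let $m\geq7$, so that $\binom m2\geq3m$. Choose distinct two-element sets
$J(i,j)\subseteq\{1,\ldots,m\}$ for $i\in\{0,1,2\}$ and $1\leq j\leq m$. For
variables $\bar h=(h_1,\ldots,h_m)$, define the tuple $\sigma_i(\bar h)$ by
\[
 \sigma_i(\bar h)_j=
 \bigwedge_{l\notin J(i,j)}h_l\to\bigvee_{l\in J(i,j)}h_l.
\]
Extend this to words by $\sigma_\varepsilon(\bar h)=\bar h$ and
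$\sigma_{vi}(\bar h)=\sigma_i(\sigma_v(\bar h))$. With one more variable $s$,
put
\[
 \chi_{v,j}=\sigma_{v2}(\bar h)_j\vee s\qquad(v\in\{0,1\}^*).
\]
An equivalence between tuples abbreviates the conjunction of the equivalences
between their components.

\begin{lemma}[Coding]\label{lem:coding}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item For $u,v\in\{0,1\}^*$, we have
      $\vdash\sigma_u(\bar h)\leftrightarrow\sigma_v(\bar h)$ iff $u=v$.
\item Let $B,C$ contain none of $\bar h,s$. Let $\theta$ replace finitely
      many distinct variables $p_{v,j}$, different from $\bar h,s$, by the
      corresponding $\chi_{v,j}$. Then $B\models C$ iff
      $\theta B\models\theta C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a dense model, and let $N$ bound the lengths of the binary words
concerned. Add to $K$ a greatest point, and points $\langle v,j\rangle$ and
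$\langle v2,j\rangle$ for $v\in\{0,1\}^{\leq N}$ and $1\leq j\leq m$. Extend
the order by
\begin{align*}
 \langle vi,j\rangle&<\langle v,l\rangle
   &&\text{if }l\in J(i,j),\\
 w&<\langle v2,j\rangle
   &&\text{if }w\in K,\ p_{v,j}\text{ is replaced by }\theta,
     \text{ and }w\nVdash p_{v,j},
\end{align*}
and close it transitively. Make $h_j$ false exactly at the points
$w\leq\langle\varepsilon,j\rangle$, and $s$ false exactly on $K$. All other
variables keep their values on $K$ and are true at the new points. The
extended model is dense.

We claim that, for every added point $\langle v,j\rangle$ and every point
$w$,
\begin{equation}\label{eq:ladder}
 w\nVdash\sigma_v(\bar h)_j\iff w\leq\langle v,j\rangle.
\end{equation}
For $v=\varepsilon$ this is the definition. Assume it for a binary word $v$.
Then $\sigma_{vi}(\bar h)_j$ fails at $w$ iff some $w'\geq w$ satisfies
\[
 \{l:w'\leq\langle v,l\rangle\}=J(i,j).
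\]
The point $\langle vi,j\rangle$ satisfies this equation. Conversely, any $w'$
satisfying it is strictly below some $\langle v,l\rangle$, since $J(i,j)$ has
two elements. As $v$ does not end in $2$, it follows that
$w'\leq\langle vi',j'\rangle$ for some $i',j'$. Then
$J(i',j')\subseteq J(i,j)$, so $(i',j')=(i,j)$. This
proves~\eqref{eq:ladder}. Distinct points have distinct downsets, and~(i)
follows.

By~\eqref{eq:ladder}, $\chi_{v,j}$ and $p_{v,j}$ are true at the same points
of the extended model. Also, formulae without $\bar h,s$ keep their values on
$K$. Indeed, such a formula has the same value at every new point as it had
at the maximal points of $K$, and every point of $K$ already saw one of
those. So a countermodel to $B\models C$ extends to a countermodel to
$\theta B\models\theta C$. The other direction of~(ii) is closure under
substitution.
\end{proof}

A \emph{system} $\Sys$ consists of a tuple of variables $\bar x$, a finite
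non-empty alphabet $\Sigma$, tuples $\tau_i(\bar x)$ of the same length as
$\bar x$ for $i\in\Sigma$, and a formula $\phi(\bar x)$. All these formulae
are propositional and $\bot$-free, and use only the variables $\bar x$. For a
tuple $\bar a$ of $\bot$-free formulae and $\alpha\in\Sigma^*$, put
\[
 \bar a\cdot\varepsilon=\bar a,\qquad
 \bar a\cdot\alpha i=\tau_i(\bar a\cdot\alpha),\qquad
 E_N(\Sys,\bar a)=\bigvee_{\alpha\in\Sigma^N}\phi(\bar a\cdot\alpha).
\]

Systems can express the modified Post correspondence problem. An instance is
a list $(u_0,v_0),\ldots,(u_r,v_r)$ of pairs of binary words. A
\emph{solution} is a word $i_1\cdots i_n$ over $\Sigma=\{1,\ldots,r\}$ with
$u_0u_{i_1}\cdots u_{i_n}=v_0v_{i_1}\cdots v_{i_n}$. Take $m=7$, split
$\bar x$ into two $m$-tuples $\bar y,\bar y'$, and let
\[
 \tau_i=(\sigma_{u_i}(\bar y),\sigma_{v_i}(\bar y')),\qquad
 \phi=(\bar y\leftrightarrow\bar y'),\qquad
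 \bar a=(\sigma_{u_0}(\bar h),\sigma_{v_0}(\bar h)).
\]
These are computable in exponential time, and \cref{lem:coding}(i) gives
\begin{equation}\label{eq:pcp}
 \vdash\phi(\bar a\cdot\alpha)\iff\alpha\text{ is a solution}.
\end{equation}

\subsection{Gaining one exponential}

The next lemma describes $2^N$ steps of one system by $N$ steps of another.
Its proof halves intervals in the manner of Savitch~\cite{Savitch1970}.

\begin{lemma}[Compression]\label{lem:compression}
From $\Sys$ and $\bar a$ one can compute in polynomial time a system $\Sys'$,
a tuple $\bar z$ of new variables including a variable $q$, and a $\bot$-free
tuple $\bar a'$ in the variables of $\bar a$ and $\bar z$, with the following
property. For every $N\geq1$ and every propositional $B$ containing none of
$\bar z$,
\[
 B\models E_{2^N}(\Sys,\bar a)
 \iff
 B\models(E_N(\Sys',\bar a')\to q)\to q.
\]
\end{lemma}

\begin{proof}
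Let $n$ be the length of $\bar x$, and put $m=\max(7,n+1)$. Take new
variables $\bar z=(q,\bar b,\bar h,s)$, where $\bar b$ has length $n$ and
$\bar h$ has length $m$. For tuples $Y=(\bar y,g)$ and $Y'=(\bar y',g')$ of
length $n+1$, put
\[
 \kappa(Y,Y')=\bigwedge_{i\in\Sigma}
 \Bigl(\bigl((\bar y'\leftrightarrow\tau_i(\bar y))\to g'\bigr)\to g\Bigr).
\]
The system $\Sys'$ has variables $(Y,Y',\bar h,s,q)$ and alphabet $\{0,1\}$.
Writing $Z=(\sigma_2(\bar h)_j\vee s)_{j\leq n+1}$, we define
\begin{align*}
 \tau'_0&=(Y,Z,\sigma_0(\bar h),s,q),
 &\phi'&=\kappa(Y,Y')\to q,\\
 \tau'_1&=(Z,Y',\sigma_1(\bar h),s,q),
 &\bar a'&=\bigl((\bar a,q),(\bar b,\phi(\bar b)),\bar h,s,q\bigr).
\end{align*}
None of this depends on $N$.

Now fix $N$ and $B$, and put $M=2^N$. Let $Y_t=(\bar x_t,g_t)$ for
$0\leq t\leq M$, where $Y_0=(\bar a,q)$, $Y_M=(\bar b,\phi(\bar b))$, and the
other $Y_t$ consist of further new variables. Put
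$\Theta=\bigwedge_{t<M}\kappa(Y_t,Y_{t+1})$. We first prove
\begin{equation}\label{eq:chain}
 B\models E_M(\Sys,\bar a)\iff B\wedge\Theta\models q.
\end{equation}

For the forward direction, we show
$\Theta\vdash E_{M-t}(\Sys,\bar x_t)\to g_t$ by downward induction on $t$.
The case $t=M$ is trivial. For $t<M$, the antecedent is the disjunction of
the formulae $E_{M-t-1}(\Sys,\tau_i(\bar x_t))$. By the induction hypothesis,
the $i$th of these implies
$(\bar x_{t+1}\leftrightarrow\tau_i(\bar x_t))\to g_{t+1}$ under $\Theta$,
and hence implies $g_t$. The case $t=0$ is what we need.

For the converse, let $K$ be a dense model with root $w_0$ at which $B$ holds
and $E_M(\Sys,\bar a)$ fails. Order $K\times\Sigma^{\leq M}$ componentwise,
using the prefix order on words, and define a valuation as follows.
\begin{itemize}[leftmargin=2em]
\item For $1\leq t\leq M$, the $j$th variable of $\bar x_t$ is true at
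      $(w,\alpha)$ iff $\alpha$ has a prefix $\beta$ of length $t$ and
      $w\Vdash(\bar a\cdot\beta)_j$.
\item For $0\leq t<M$, the variable $g_t$ is false exactly at the points
      $(w_0,\alpha)$ with $|\alpha|\leq t$.
\item Every other variable has at $(w,\alpha)$ its value at $w$.
\end{itemize}
This is a dense model. Formulae in variables of the third kind, including $B$
and the components of $\bar a$, take their values from $K$. So at
$(w_0,\varepsilon)$ the formula $B$ holds and $q=g_0$ fails.

To verify $\Theta$, let $t<M$ and $i\in\Sigma$, and consider a point
$(w_0,\alpha)$ at which $g_t$ fails. Extend $\alpha$ to a word $\beta$ of
length $t$. At and above $(w_0,\beta i)$, the tuples $\bar x_t$ and
$\bar x_{t+1}$ agree with $\bar a\cdot\beta$ and $\bar a\cdot\beta i$. Hence
$\bar x_{t+1}\leftrightarrow\tau_i(\bar x_t)$ holds at that point. But
$g_{t+1}$ fails there: by definition if $t+1<M$, and because
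$w_0\nVdash\phi(\bar a\cdot\beta i)$ if $t+1=M$. Thus the antecedent of each
conjunct of $\kappa(Y_t,Y_{t+1})$ fails wherever $g_t$ fails. So $\Theta$
holds everywhere, and~\eqref{eq:chain} is proved.

We next code the intermediate variables. Put $I_\varepsilon=[0,M]$, and let
$I_{v0},I_{v1}$ be the left and right halves of $I_v$. Each $t$ with $0<t<M$
is the midpoint of exactly one $I_v$ with $|v|<N$. Let $\theta$ replace the
$j$th variable of $Y_t$ by $\chi_{v,j}$ for this $v$. By
\cref{lem:coding}(ii),
\begin{equation}\label{eq:coded}
 B\wedge\Theta\models q\iff B\models\theta\Theta\to q.
\end{equation}
Induction on $|v|\leq N$ shows that, if $I_v=[t,t']$, then
\[
 \bar a'\cdot v=(\theta Y_t,\theta Y_{t'},\sigma_v(\bar h),s,q)
\]
in the system $\Sys'$. Writing $\kappa_t=\theta\kappa(Y_t,Y_{t+1})$, we get
$E_N(\Sys',\bar a')=\bigvee_{t<M}(\kappa_t\to q)$. In $\IPC$ the operation
$X\mapsto((X\to q)\to q)$ commutes with finite conjunctions. Therefore
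$E_N(\Sys',\bar a')\to q$ is equivalent to $(\theta\Theta\to q)\to q$, and
$(E_N(\Sys',\bar a')\to q)\to q$ is equivalent to $\theta\Theta\to q$.
Together with~\eqref{eq:chain} and~\eqref{eq:coded}, this proves the lemma.
\end{proof}

\subsection{Quantifiers as boxes}

Pitts~\cite{Pitts1992} proved that for every propositional formula $C$ and
variable $p$ there is a propositional formula $\mathsf A_pC$, using only
variables of $C$ other than $p$, such that
\[
 B\vdash\mathsf A_pC\iff B\vdash C
 \qquad\text{whenever $p$ does not occur in $B$.}
\]
In particular $\mathsf A_pC\vdash C$. Extend the propositional language by
quantifiers $\forall p$, and let $F^*$ result from $F$ by replacing them with
$\mathsf A_p$, from the inside out. Our reduction will not need to compute
$F^*$. Abbreviate $\forall p(\neg\neg p\to F)$ by $\forall^+p\,F$. The
syntactic description of $\models$ gives
\begin{equation}\label{eq:adjoint}
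 B\models(\forall^+p\,F)^*\iff B\models F^*
 \qquad\text{whenever $p$ does not occur in $B$.}
\end{equation}

A subformula occurrence is \emph{positive} if it lies in the antecedents of
an even number of implications, and \emph{negative} otherwise. Call $F$
\emph{admissible} if all its quantifiers occur positively, and they bind
distinct variables, none of which is free in $F$. In first-order logic, a
restricted form of positive quantification was shown to be non-elementary by
Schubert, Urzyczyn and Walukiewicz-Chrz\k{a}szcz~\cite{SUW2015}.

\begin{lemma}\label{lem:iterate}
From $\Sys$, $\bar a$ and $k$ one can compute in elementary time a closed
admissible formula $F$ such that $\vdash F^*$ iff
$\vdash E_{\tow(k)}(\Sys,\bar a)$.
\end{lemma}

\begin{proof}
In the notation of \cref{lem:compression}, with new variables at each step,
define
\[
 F_0(\Sys,\bar a)=E_1(\Sys,\bar a),\qquad
 F_{k+1}(\Sys,\bar a)=
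 \forall^+\bar z\,\bigl((F_k(\Sys',\bar a')\to q)\to q\bigr).
\]
These formulae are admissible, and their free variables occur in $\bar a$.
We claim that $F_k(\Sys,\bar a)^*$ and $E_{\tow(k)}(\Sys,\bar a)$ are
equivalent in dense models. This is clear for $k=0$. If $B$ contains none of
$\bar z$, then~\eqref{eq:adjoint}, the induction hypothesis and
\cref{lem:compression} give
\begin{align*}
 B\models F_{k+1}(\Sys,\bar a)^*
 &\iff B\models(E_{\tow(k)}(\Sys',\bar a')\to q)\to q\\
 &\iff B\models E_{\tow(k+1)}(\Sys,\bar a).
\end{align*}
Taking for $B$ each of the two formulae to be compared proves the claim.

Let $F$ be the $\forall^+$-closure of $F_k(\Sys,\bar a)$. Since $F^*$ has no
variables, $\vdash F^*$ iff $\models F^*$. By~\eqref{eq:adjoint} and the
claim, this holds iff $\models E_{\tow(k)}(\Sys,\bar a)$. The last formula is
$\bot$-free, so $\models$ can be replaced by $\vdash$. The construction
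iterates a polynomial-time operation $k$ times, which takes elementary time.
\end{proof}

Let $F$ be closed and admissible, of quantifier depth $n$. Put
\[
 \Rig_e(p)=\bigwedge_{i<e}\Box^i
 \bigl((p\to\Box p)\wedge(\Diamond p\to p)\bigr).
\]
Define a translation $\sharp$ of the subformulae of $F$ into the modal
language. It fixes variables and $\bot$, commutes with the connectives, and
satisfies
\[
 (\forall p\,H)^\sharp=\Box(\Rig_n(p)\to H^\sharp).
\]

\begin{lemma}[Translation]\label{lem:translation}
If $\vdash F^*$, then $F^\sharp\in\IK$. If $\nvdash F^*$, then
$F^\sharp\notin\ISfour$.
\end{lemma}

\begin{proof}
For the first assertion, take any model. Let $G$ be a subformula occurrence
of $F$ of quantifier depth at most $e\leq n$, and suppose that
$w,d\Vdash\Rig_e(q)$ for every free variable $q$ of $G$. We show by induction
on $G$ that $w,d\Vdash G^*$ implies $w,d\Vdash G^\sharp$ if $G$ is positive,
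and that the converse holds if $G$ is negative. The propositional cases
follow from persistence of the hypothesis.

Let $G=\forall p\,H$, which is positive, and assume $w,d\Vdash G^*$. Take
$w'\geq w$ and $dR_{w'}d'$ with $w',d'\Vdash\Rig_n(p)$. Since $e\geq1$, every
free variable of $G$ has the same value at $d$ and $d'$ in all worlds
$w''\geq w'$. Hence $w',d'\Vdash G^*$, and so $w',d'\Vdash H^*$. Every free
variable $q$ of $H$ satisfies $w',d'\Vdash\Rig_{e-1}(q)$. The induction
hypothesis gives $w',d'\Vdash H^\sharp$, as required. Taking $G=F$ proves the
first assertion.

For the second, we define a model. Its worlds are the pairs $(X,\Gamma)$,
where $X$ is a finite set of variables and $\Gamma$ is a consistent prime
$\IPC$-theory in the language over $X$. They are ordered by inclusion in both
components. The elements at $(X,\Gamma)$ are the injective partial maps $d$
from the variables of $F$ to $X$. The accessibility relation is inclusion of
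maps, which is reflexive and transitive. A variable $p$ is true at $d$ iff
$d(p)$ is defined and belongs to $\Gamma$. If $d(p)$ is defined, then
$\Rig_n(p)$ holds at $d$, because all extensions of $d$ agree on $p$.

Let $G$ be a subformula occurrence of $F$, and let the domain of $d$ consist
of the variables bound by the quantifiers enclosing $G$. Regard $d$ as a
renaming. We prove by induction on $G$, for all worlds, that
\begin{align*}
 d(G^*)\notin\Gamma&\implies(X,\Gamma),d\nVdash G^\sharp
   &&\text{if $G$ is positive},\\
 d(G^*)\in\Gamma&\implies(X,\Gamma),d\Vdash G^\sharp
   &&\text{if $G$ is negative}.
\end{align*}
The cases of variables, $\bot$, $\wedge$ and $\vee$ follow from the definition
of a prime theory. A negative implication uses modus ponens in each later
theory. For a positive implication $H\to H'$, extend $\Gamma$ to a prime
theory over $X$ that contains $d(H^*)$ and omits $d(H'^*)$.

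Finally, let $G=\forall p\,H$ and $d(G^*)\notin\Gamma$. Choose a variable
$c\notin X$ and extend $d$ to $d'$ by $d'(p)=c$. If $\Gamma\vdash d'(H^*)$,
then $B\vdash d'(H^*)$ for some $B\in\Gamma$. The variable $c$ does not occur
in $B$, and $d'$ extends to a permutation of the variables. So the defining
property of $\mathsf A_p$ gives $B\vdash d(G^*)$, a contradiction. Hence some
prime theory $\Gamma'\supseteq\Gamma$ over $X\cup\{c\}$ omits $d'(H^*)$. At
that world, $d'$ is a successor of $d$ at which $\Rig_n(p)$ holds and, by the
induction hypothesis, $H^\sharp$ fails. Thus $G^\sharp$ fails at
$(X,\Gamma),d$.

If $\nvdash F^*$, some world omits $F^*$, and $F^\sharp$ fails there at the
empty map.
\end{proof}

\begin{theorem}[Non-elementary lower bound]\label{thm:tower}
Every set of formulae $L$ with $\IK\subseteq L\subseteq\ISfour$ is
\Tower-hard. In particular, $\IKfour$ and $\ISfour$ are not elementary. The
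logic $\IK$ and its serial and reflexive extensions $\mathsf{IKD}$ and
$\mathsf{IKT}$ are \Tower-complete.
\end{theorem}

\begin{proof}
Fix a deterministic Turing machine running in time $\tow(e(n))$, with $e$
elementary. The standard reduction~\cite[\S5.2]{Sipser2013} turns an input of
length $n$, in polynomial time, into an instance of the modified Post problem
that has a solution iff the machine accepts. That solution spells out the
computation, so its length is polynomial in $n$ and the running time. Add the
pair $(\varepsilon,\varepsilon)$, so that solutions can be padded. For a
suitable $k$, elementary in $n$, the machine accepts iff there is a solution
of length exactly $\tow(k)$.

Let $\Sys,\bar a$ be associated with this instance. By~\eqref{eq:pcp} and the
disjunction property, the machine accepts iff
$\vdash E_{\tow(k)}(\Sys,\bar a)$. \Cref{lem:iterate,lem:translation} now
produce, in elementary time, a formula that lies in $\IK$ if the machine
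accepts and outside $\ISfour$ if it rejects. This proves hardness.

The theories of $\IK$, $\mathsf{IKD}$ and $\mathsf{IKT}$ are short, so
\cref{prop:short} gives the matching upper bounds.
\end{proof}

\subsection{Two relations and global consequence}

The semantics extends in the evident way to a second relation $Q$, with
modalities $\blacksquare$ and $\blacklozenge$. Let $\Th_2$ consist of
\[
 xRy\to xQy,\qquad xQy\wedge yQz\to xQz.
\]
Some bimodal Horn theories already give undecidable classical
logics~\cite{MOK2015}. The classical logic of $\Th_2$, however, is decidable:
read $R$ and $Q$ as the programs $a$ and $(a\cup b)^+$ of propositional
dynamic logic~\cite{FischerLadner1979}.

Call $C$ a \emph{global consequence} of $B$ in $\IK$ if $C$ is true
everywhere in each model, with one relation, in which $B$ is true everywhere.

\begin{theorem}\label{thm:undecidable}
The bimodal logic $\IK_{\Th_2}$ is undecidable. So is global consequence in
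$\IK$.
\end{theorem}

\begin{proof}
Let $\Sys,\bar a$ be associated with an instance of the modified Post
problem. Take new variables $e$ and $c_i$ for $i\in\Sigma$, and let $G$ be the
conjunction, over all $i$ and $j$, of
\[
 \Diamond c_i,\qquad
 \tau_i(\bar x)_j\to\Box(c_i\to x_j),\qquad
 \Diamond(c_i\wedge x_j)\to\tau_i(\bar x)_j.
\]
We show that the following are equivalent:
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item the instance has a solution;
\item $\bigl((\bar x\leftrightarrow\bar a)\wedge G\wedge\blacksquare G\bigr)
      \to(\phi\vee\blacklozenge\phi)$ belongs to $\IK_{\Th_2}$;
\item $(\bar x\leftrightarrow\bar a)\to e$ is a global consequence of
      $G\wedge(\phi\to e)\wedge(\Diamond e\to e)$.
\end{enumerate}

Let $\alpha=i_1\cdots i_n$ be a solution. Suppose that
$w,d_0\Vdash\bar x\leftrightarrow\bar a$, and that $G$ holds in $w$ at every
element reachable from $d_0$ by zero or more $R_w$-steps. Choose
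$d_0R_wd_1R_w\cdots R_wd_n$ with $w,d_t\Vdash c_{i_t}$ for $1\leq t\leq n$.
In every world $w'\geq w$, the formula $G$ makes $\bar x$ at $d_t$ agree with
$\tau_{i_t}(\bar x)$ at $d_{t-1}$. Hence, in all these worlds, $\bar x$ at
$d_n$ agrees with $\bar a\cdot\alpha$ at $d_0$. By~\eqref{eq:pcp},
$w,d_n\Vdash\phi$. This proves~(b). It also proves~(c), since $e$ then holds
at $d_n$ and passes back along the path.

Suppose there is no solution. Take as worlds the consistent prime
$\IPC$-theories in the variables $\bar h$. By the disjunction property, the
theorems form a least world $\Gamma_0$. Give every world the domain
$\Sigma^*$, with $R$ the relation of extension by one letter and $Q$ its
transitive closure. At $(\Gamma,\alpha)$, make $c_i$ true iff $\alpha$ ends
in $i$, make $h_j$ true iff $h_j\in\Gamma$, make $x_j$ true iff
$(\bar a\cdot\alpha)_j\in\Gamma$, and make $e$ true iff
$\Gamma\neq\Gamma_0$. Then $G$ holds everywhere, and
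$\bar x\leftrightarrow\bar a$ holds at $\varepsilon$. By~\eqref{eq:pcp},
$\phi$ fails at every element in $\Gamma_0$. So $\phi\to e$ holds everywhere,
as does $\Diamond e\to e$. Both~(b) and~(c) fail at $(\Gamma_0,\varepsilon)$.
\end{proof}

\section{Conclusion}

The decidability of $\IKfour$ is an instance of a general fact about Horn
conditions on one relation. If the conditions never connect distant levels of
a tree, modal depth bounds the search. If they do, they supply enough
shortcuts for Kruskal's theorem to apply. The theory $\Th_2$ shows why the
argument needs a single relation: one relation can carry formulae arbitrarily
deep while the other still distinguishes a child from a grandchild.

For $\IK$, $\mathsf{IKD}$ and $\mathsf{IKT}$ the upper and lower bounds meet.
For long theories we have proved termination but no explicit time bound. In
particular, we leave open whether $\IKfour$ and $\ISfour$ belong to \Tower,
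or are even primitive recursive. Nor does our argument establish a finite
birelational model property for the Horn--Scott--Lemmon logics.

\end{document}
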